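# Warped corrections to the CRV pattern and the black-hole bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We examine the pattern of Castellano, Ruiz and Valenzuela, and the related bound on the black-hole scale proposed by Bedroya, Vafa and Wu, in type I′ string theory. Extracting the species scale from the $R^4$ coupling, we compute the inner product of logarithmic gradients for arbitrary positions of the sixteen D8-branes. The slope of the species scale always obeys its conjectured bound. The inner product with the Kaluza-Klein mass instead exceeds $1/(d-2)$ whenever the interval is warped. The excess survives at infinite distance, where it can approach $1/8$. The same holds for the Gregory-Laflamme threshold. More generally, any black-hole scale within a bounded factor of the tower mass violates the bound by a finite amount, at arbitrarily weak coupling and small curvature. The results apply in $4\le d\le 9$ dimensions.

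## 1 Introduction

Much of the swampland program [1] proceeds by turning regularities of string vacua into sharp statements, and then testing them in less symmetric settings. Infinite-distance limits are a good source of such statements. There a tower of states with mass gap $m$ becomes light [2, 3], and the gravitational cutoff, or species scale $\Lambda_{\rm sp}$ [4], falls below the Planck scale. For any mass scale $X$, define

$$
\mathcal P[X]\equiv\nabla\log X\cdot\nabla\log\Lambda_{\rm sp}, \tag{1.1}
$$

where all scales are in $d$-dimensional Planck units. Castellano, Ruiz and Valenzuela (CRV) observed that $\mathcal P[m]\to 1/(d-2)$ in a large class of limits [5, 6]. Bedroya, Vafa and Wu introduced the temperature $\Lambda_{\rm BH}$ at which neutral black holes undergo a phase transition, and proposed that $\mathcal P[\Lambda_{\rm BH}]\le 1/(d-2)$ throughout moduli space [7].

Basile and Staudt tested this inequality beyond leading order in four-dimensional $\mathcal N=2$ models [8]. They found that $\mathcal P[m]$ can exceed $1/2$. The excess vanishes at infinite distance, and its sign depends on the axions and on the treatment of massless states. For $\Lambda_{\rm BH}$ itself the relevant corrections were not under control, and they left the question open.

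We address it in the warped vacua of type I′ string theory, where the effect appears at leading order. On the full eighteen-dimensional moduli space, in the supergravity regime, we show that

$$
\mathcal P[m]-\frac1{d-2}\;\ge\;\frac1{d-2}-|\nabla\log\Lambda_{\rm sp}|^2\;\ge\;0 . \tag{1.2}
$$

The last inequality is strict unless the warp factor is constant. At strong warping $\mathcal P[m]$ tends to $\frac1{d-2}+\frac18$. We then draw two conclusions about black holes.

- If $\Lambda_{\rm BH}$ is the Gregory-Laflamme threshold, the proposed bound fails in every warped limit.
- For any definition with $\Lambda_{\rm BH}/m$ bounded above and below, there are controlled vacua with $\mathcal P[\Lambda_{\rm BH}]>\frac1{d-2}+\frac18-\delta$, for every $\delta>0$.

The property $\Lambda_{\rm BH}\sim m$ is itself part of the proposal of [7], so that proposal cannot hold as stated.

Warped limits have been suspected of evading the pattern. Etheredge et al. computed the type I′ Kaluza-Klein (KK) masses on special slices, found that their gradients slide, and obtained the decay rate $5/\sqrt{28}$ on the self-dual line [9]. CRV singled out this line and inferred the species scale that would preserve their relation [6]. Raucci, Ruiz and Valenzuela studied the scaling of KK and string towers in general warped backgrounds [10]. They remarked that the pattern does not obviously hold there, and asked for a determination of $\Lambda_{\rm sp}$ from higher-curvature terms. A failure was also anticipated in [11]. The KK mass on the full type I′ moduli space is studied in [12].

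We claim no priority for the scaling exponents, or for statements about $m$ alone. Our contributions are the species scale for general brane positions, the formula for $\mathcal P[m]$ with the inequalities (1.2), and the results on $\Lambda_{\rm BH}$.

Section 2 recalls the conjectures and sets up the type I′ moduli space. Section 3 computes the pattern, and section 4 treats the black-hole scale and lower dimensions. Section 5 concludes. Two integral relations are proved in appendix A.

## 2 Species, black holes and warping

### 2.1 The species scale

We use the Wilsonian definition adopted in [7, 13]. With sixteen supercharges one writes

$$
S\supset\frac{M_{\rm Pl}^{d-2}}2\int d^dx\sqrt{-g}\left(R+\frac{t_8t_8R^4}{\Lambda_{\rm sp}^6}\right), \tag{2.1}
$$

up to a moduli-independent normalization. The moduli metric is normalized by $R-G_{ij}\,\partial\phi^i\cdot\partial\phi^j$. In these conventions the slope bound conjectured in [13] reads

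$$
|\nabla\log\Lambda_{\rm sp}|^2\le\frac1{d-2}. \tag{2.2}
$$

### 2.2 The black-hole scale

A $d$-dimensional Schwarzschild black hole lifts to a black brane. At high enough temperature it develops the Gregory-Laflamme instability [14], and it may be overtaken earlier by a solution of lower free energy. The scale $\Lambda_{\rm BH}$ is the lowest temperature at which such a transition occurs. Ref. [7] conjectures that $\Lambda_{\rm BH}$ approaches the mass scale of the lightest tower at large distance. It also proposes

$$
\mathcal P[\Lambda_{\rm BH}]\le\frac1{d-2}, \tag{2.3}
$$

and checks this at subleading order in strongly coupled type IIA. As in [8], we test eq. (2.3) with this sharp constant.

### 2.3 Type I′ vacua and their moduli space

Type I′ has O8-planes at $y=0$ and $y=\ell$, and sixteen D8-branes at positions $y_i\in[0,\ell]$. The string-frame background is [15]

$$
ds^2=H^{-1/2}g_{\mu\nu}dx^\mu dx^\nu+H^{1/2}dy^2,\qquad e^{\phi}=H^{-5/4},\qquad H=h+8y-\sum_{i=1}^{16}(y-y_i)_+ , \tag{2.4}
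$$

where $(y)_+=\max(y,0)$. It solves the two-derivative equations for any Ricci-flat $g_{\mu\nu}$. In our units each brane changes the slope of $H$ by one, and $\alpha'$ is a fixed number. We measure masses with $g_{\mu\nu}$ and drop moduli-independent factors.

The function $H$ is concave, and we take it to be positive on $[0,\ell]$. The eighteen moduli are $p=(h,\ell,y_i)$. Define

$$
J_n=\int_0^\ell H^n\,dy,\qquad A=J_1 . \tag{2.5}
$$

The measure $\sqrt{-G}\,e^{-2\phi}$ equals $H^{1/2}\sqrt{-g}$, and each pair of nine-dimensional derivatives brings another $H^{1/2}$. Hence $M_{\rm Pl}^7\propto A$. With $u=h+4\ell$ and $z_i=\ell-y_i$, direct integration gives

$$
2A=2u\ell-\sum_i z_i^2 , \tag{2.6}
$$

which is a quadratic form of signature $(1,17)$.

Supersymmetry fixes the moduli space to be that of the heterotic string on a circle [16, 9]. Locally it is $\mathbb R\times\mathbb H^{17}$, with metric $d\sigma^2+ds^2_{\mathbb H}$. Here $\mathbb H^{17}$ is the hyperboloid of unit timelike vectors $\hat p\in\mathbb R^{1,17}$. The heterotic tension is $T\propto e^{2\sigma/\sqrt7}M_{\rm Pl}^2$, and a BPS particle of charge $q$ has mass proportional to $\sqrt T\,|q\cdot\hat p|$.

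The dictionary with eq. (2.4) follows by matching BPS states, as in [15, 17]. A string stretched along $y$ has mass proportional to its coordinate length. A D0-brane on an O8-plane has mass proportional to $e^{-\phi}H^{-1/4}=H$. Thus $\sqrt T\,\hat p$ is linear in $p$, and its Lorentzian square is $T$. The heterotic string is a D2-brane spanning the interval, so

$$
T\propto\int e^{-\phi}H^{-1/2}H^{1/4}dy=A .
$$

The Lorentzian form is therefore eq. (2.6), and

$$
\hat p=\frac{p}{\sqrt{2A}},\qquad \sigma=\frac5{2\sqrt7}\log A+\text{const}. \tag{2.7}
$$

As a check, for constant $H$ this gives $\frac{25}{28}(d\log h\ell)^2+\frac14\big(d\log\frac h\ell\big)^2$. This agrees with the direct reduction of type IIA on an unwarped interval.

We will only need scales that are homogeneous in $p$. Let $X$ and $Y$ have degrees $k_X$ and $k_Y$. Since $M_{\rm Pl}$ has degree $2/7$,

$$
\nabla\log X\cdot\nabla\log Y=\frac7{25}\Big(k_X-\frac27\Big)\Big(k_Y-\frac27\Big)+\nabla_\perp\log X\cdot\nabla_\perp\log Y , \tag{2.8}
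$$

where $\nabla_\perp$ is the gradient on $\mathbb H^{17}$ at fixed $A$. Writing the Lorentzian metric as $dr^2-r^2ds^2_{\mathbb H}$ with $r^2=2A$, we find

$$
\nabla_\perp\log X\cdot\nabla_\perp\log Y=k_Xk_Y-2A\,\langle d\log X,d\log Y\rangle . \tag{2.9}
$$

The bracket is the form dual to eq. (2.6):

$$
\langle d\Phi,d\tilde\Phi\rangle=\partial_u\Phi\,\partial_\ell\tilde\Phi+\partial_\ell\Phi\,\partial_u\tilde\Phi-\sum_i\partial_{z_i}\Phi\,\partial_{z_i}\tilde\Phi . \tag{2.10}
$$

## 3 The pattern on a warped interval

We consider the limits $p\to Lp$ with $L\to\infty$. They are geodesics of infinite length along $\sigma$, on which the shape of $H$ is fixed. Both the string coupling and the proper gradient of $\log H$ scale as $L^{-5/4}$ everywhere on the interval. Supergravity therefore becomes arbitrarily accurate while the warping stays finite.

### 3.1 The two scales

**The mass gap.** Spin-two modes obey the massless scalar equation of the ten-dimensional Einstein metric [18]. That metric is $H^{1/8}(g_{\mu\nu}dx^\mu dx^\nu+H\,dy^2)$, so

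$$
-\psi''=m^2H\psi,\qquad\psi'(0)=\psi'(\ell)=0,\qquad\int_0^\ell H\psi^2dy=1 . \tag{3.1}
$$

The other massive supergravity modes complete the long multiplets of these gravitons. We take $m^2$ to be the lowest nonzero eigenvalue. It gives $k_m=-3/2$. The local string scale $H^{-1/4}$ has degree $-1/4$, and BPS masses have degree $1$. The KK tower is thus the lightest.

**The species scale.** The first curvature correction in the bulk is the sphere-level term $\zeta(3)\,\alpha'^3e^{-2\phi}\,t_8t_8R^4$ [19]. Its part quartic in the curvature of $g_{\mu\nu}$ has weight $H^{1/2}H^2$. Dividing by the Einstein term gives

$$
\Lambda_{\rm sp}^{-6}\propto\frac{J_{5/2}}{A},\qquad k_\Lambda=-\frac14 . \tag{3.2}
$$

The coefficient $J_{5/2}$ grows as $L^{7/2}$. All other contributions to the same coupling are parametrically smaller:

- Higher bulk orders in $\alpha'$ and $e^\phi$ cost powers of $L^{-5/4}$.
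- An $R^4$ term localized on a brane or an O8-plane has weight $e^{-\phi}H^{-9/4}H^2\sim L$.
- Localized $R^2$ terms have weight $e^{-\phi}H^{-9/4}H=1$. Exchanging a KK mode between two of them gives $1/(Am^2)\sim L$.
- The one-loop KK threshold is of order $m\sim L^{-3/2}$.

The metric on $\mathbb H^{17}$ does not depend on $L$, so the gradients of these corrections are suppressed in the same way. In particular, subtracting massless loops or adding a constant to $(M_{\rm Pl}/\Lambda_{\rm sp})^6$ has no effect in the limit. Below, "exact" means exact in the warping and at leading order in $1/L$.

### 3.2 Corrections for arbitrary brane positions

#### 3.2.1 Exact result

The gradients can be computed without solving eq. (3.1). Suppose that a function of the moduli varies as

$$
\delta\Phi=\int_0^\ell w\,\delta H\,dy+E(\ell)\,\delta\ell,\qquad\text{with}\quad E'=wH' . \tag{3.3}
$$

Appendix A.1 shows that for two such functions

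$$
\langle d\Phi,d\tilde\Phi\rangle=\int_0^\ell\big(E\tilde w+\tilde Ew\big)\,dy . \tag{3.4}
$$

For $\Phi=J_n$ we have $w=nH^{n-1}$ and $E=H^n$.

For the mass gap, the quotient $m^2=\int\psi'^2/\int H\psi^2$ is stationary with respect to $\psi$. Hence

$$
\delta\log m^2=-\int\psi^2\,\delta H\,dy-H(\ell)\psi(\ell)^2\,\delta\ell .
$$

This has the form of eq. (3.3) with $w=-\psi^2$ and $E=-\mathcal E$, where

$$
\mathcal E\equiv H\psi^2+\frac{\psi'^2}{m^2},\qquad\mathcal E'=H'\psi^2 . \tag{3.5}
$$

Integrating $(\psi^3\psi')'$ gives $3\int\psi^2\psi'^2=m^2\int H\psi^4$. Eq. (3.4) then yields

$$
\begin{aligned}
\langle dJ_{5/2},dJ_{5/2}\rangle&=5J_4,\\
\langle d\log m^2,d\log m^2\rangle&=\frac83\int H\psi^4dy,\\
\langle d\log m^2,dJ_{5/2}\rangle&=-\frac12\int H^{3/2}\Big(7H\psi^2+\frac{5\psi'^2}{m^2}\Big)dy .
\end{aligned} \tag{3.6}
$$

Introduce the transverse gradients and two shape parameters,

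$$
\mathbf a=\nabla_\perp\log m,\qquad\mathbf b=\nabla_\perp\log\Lambda_{\rm sp},\qquad K=A\int H\psi^4dy,\qquad v=\frac{AJ_4}{J_{5/2}^2}-1 .
$$

The functions $m^2$ and $J_{5/2}$ have degrees $-3$ and $7/2$, and $\mathbf b=-\frac16\nabla_\perp\log J_{5/2}$. Eq. (2.9) gives

$$
|\mathbf a|^2=\frac14-\frac43\Big(K-\frac32\Big),\qquad|\mathbf b|^2=\frac1{16}-\frac5{18}\,v . \tag{3.7}
$$

Adding the components along $\sigma$ from eq. (2.8), we obtain the slope of the species scale,

$$
|\nabla\log\Lambda_{\rm sp}|^2=\frac9{112}+|\mathbf b|^2=\frac17-\frac5{18}\,v , \tag{3.8}
$$

and the inner product,

$$
\boxed{\;\mathcal P[m]=\frac{15}{56}+\mathbf a\cdot\mathbf b=\frac87-\frac{A}{12J_{5/2}}\int_0^\ell H^{3/2}\Big(7H\psi^2+\frac{5\psi'^2}{m^2}\Big)dy\;} \tag{3.9}
$$

For constant $H$ this equals $1/7$, as the pattern requires. In general it is independent of $L$, so any deviation persists at infinite distance.

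#### 3.2.2 The sign of the correction

The Cauchy-Schwarz inequality gives $J_{5/2}^2\le J_1J_4$. Hence $v\ge0$, with equality only for constant $H$, that is, for eight branes on each O8-plane. By eq. (3.8), the slope bound (2.2) holds for every configuration.

Appendix A.2 shows that concavity of $H$ implies

$$
K\ge\frac32 , \tag{3.10}
$$

again with equality only for constant $H$. Now insert

$$
\mathbf a\cdot\mathbf b=\big|\tfrac12\mathbf a+\mathbf b\big|^2-\tfrac14|\mathbf a|^2-|\mathbf b|^2
$$

into eq. (3.9) and use eq. (3.7). The result is a sum of non-negative terms:

$$
\boxed{\;\mathcal P[m]-\frac17=\Big|\frac12\mathbf a+\mathbf b\Big|^2+\frac13\Big(K-\frac32\Big)+\frac5{18}\,v\;} \tag{3.11}
$$

The last term is the amount by which the squared slope in eq. (3.8) falls short of $1/7$. This proves eq. (1.2) for $d=9$. Since $|\mathbf a|\le\frac12$ and $|\mathbf b|\le\frac14$, eq. (3.9) also gives an upper bound. For every non-constant $H$,

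$$
\frac17<\mathcal P[m]<\frac{11}{28} . \tag{3.12}
$$

#### 3.2.3 The asymptotics

For weak warping, $\ell\ll h$, the normalized densities $H\psi^2$ and $\psi'^2/m^2$ tend to $\big(1\pm\cos\frac{2\pi y}\ell\big)/\ell$. To first order, eq. (3.9) becomes

$$
\mathcal P[m]-\frac17=-\frac1{4h\ell}\int_0^\ell H\cos\frac{2\pi y}{\ell}\,dy+\dots=\frac{\ell}{8\pi^2h}\sum_{i=1}^{16}\sin^2\frac{\pi y_i}\ell+O\Big(\frac{\ell^2}{h^2}\Big). \tag{3.13}
$$

The CRV value is recovered from above as the warping is diluted.

For strong warping we use the $SO(32)$ slice $y_i=\ell$, on which $H=h+8y$. Write

$$
H(0)=4\sqrt A\,\sinh\rho,\qquad H(\ell)=4\sqrt A\,\cosh\rho .
$$

Then $u\propto e^\rho$ and $\ell\propto e^{-\rho}$, so $\rho$ is arc length on $\mathbb H^{17}$. By eq. (A.1) the derivatives with respect to $z_i$ vanish on the slice, so both gradients are tangent to it. Up to constants,

$$
\log\frac{m}{M_{\rm Pl}}=-\frac{5\sigma}{2\sqrt7}+g(\rho),\qquad\log\frac{\Lambda_{\rm sp}}{M_{\rm Pl}}=-\frac{3\sigma}{4\sqrt7}+f(\rho). \tag{3.14}
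$$

The first rate agrees with [9]. From $|\mathbf a|\le\frac12$ we have $|g'|\le\frac12$. Eq. (3.2) gives

$$
f=-\frac16\log\big(\cosh^{7/2}\rho-\sinh^{7/2}\rho\big),\qquad f'=-\frac7{12}\,\frac{t\,(1-t^{3/2})}{1-t^{7/2}},\qquad t=\tanh\rho . \tag{3.15}
$$

Since $\mathcal P[m]=\frac{15}{56}+f'g'$, it follows that

$$
\Big|\mathcal P[m]-\frac{15}{56}\Big|\le\frac7{24}\tanh\rho . \tag{3.16}
$$

Thus $\mathcal P[m]\to\frac{15}{56}=\frac17+\frac18$ as $\rho\to0$. We take $L\to\infty$ first, so the theory remains weakly coupled. By continuity, every value between $1/7$ and $15/56$ is realized at infinite distance.

### 3.3 Dependence on the definitions

The sign of the effect does not rely on the particular choices made above. Section 3.2.2 holds for every nonzero eigenvalue of eq. (3.1), and hence for every level of the tower.

One may also define the cutoff from the sphere contribution to an operator with $4n-2$ derivatives, for $n>1$. This gives $\Lambda_n^{-4(n-1)}\propto J_n/A$. The degree is still $-1/4$, and eq. (3.4) gives

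$$
|\nabla_\perp\log\Lambda_n|^2=\frac1{16}-\frac{n}{4(n-1)^2}\Big(\frac{AJ_{2n-1}}{J_n^2}-1\Big)\le\frac1{16}. \tag{3.17}
$$

The argument leading to eq. (1.2) is unchanged.

A third option is the lowest local string scale, $(\max H)^{-1/4}$. For ordered branes, $\max H=u+4\ell-\sum_{i\le8}z_i$. Its differential is null in the form (2.10), so $|\mathbf b|=\frac14$. Since $|\mathbf a|<\frac12$ for non-constant $H$, again $\mathcal P[m]>1/7$.

To restore the pattern at strong warping, the cutoff would have to decay along $\sigma$ at the rate $2/(5\sqrt7)$. It would then lie above the string scale by a factor $L^{1/4}$.

## 4 The black-hole scale

### 4.1 The Gregory-Laflamme threshold

The uniform black hole is eq. (2.4) with $g_{\mu\nu}$ the nine-dimensional Schwarzschild metric. Consider perturbations $\delta g_{\mu\nu}=\chi_{\mu\nu}(x)\psi(y)$ with $\chi$ transverse and traceless. They do not mix with the dilaton or the Romans mass, whose backgrounds depend only on $y$. As first observed for warped black strings in [20], the linearized equations separate. Here they reduce to eq. (3.1) together with

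$$
(\Delta_L+m^2)\chi_{\mu\nu}=0 , \tag{4.1}
$$

where $\Delta_L$ is the Lichnerowicz operator of the Schwarzschild metric.

This is the equation of the unwarped problem, with $m$ in place of the wavenumber. It has growing modes for $0<m<k_c$, where $-k_c^2$ is the negative eigenvalue of $\Delta_L$ on the Euclidean solution [14, 21]. The Schwarzschild metric has a single scale, so $k_c$ is a fixed multiple of the temperature. The instability therefore sets in at

$$
T_{\rm GL}=c_9\,m , \tag{4.2}
$$

where $c_9$ is a pure number, independent of the warping.

Corrections to the background vanish as $L\to\infty$. So do higher-curvature corrections to the black hole, because $m/\Lambda_{\rm sp}\sim L^{-5/4}$. This hierarchy is absent in the emergent string limits that obstructed the analysis of [8]. We conclude that

$$
\mathcal P[T_{\rm GL}]=\mathcal P[m]>\frac17 \tag{4.3}
$$

in every warped limit, with the value given by eq. (3.9).

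### 4.2 The thermodynamic transition

A first-order transition can occur below $T_{\rm GL}$. Its temperature depends on the shape of $H$ through solutions that are not known, and this dependence contributes to $\mathcal P$ at order one. We can avoid computing it by averaging $\mathcal P$ along the gradient flow of the species scale.

Let $X$ be a continuous, piecewise differentiable function of the moduli. Suppose that there are positive constants $c$ and $C$ such that

$$
c\,m\le X\le C\,m \tag{4.4}
$$

on the part of the $SO(32)$ slice where $\rho\le1$ and $\min H$ exceeds some fixed value. *Then, for every $\delta>0$, there are vacua with arbitrarily large $\min H$ at which $\mathcal P[X]>\frac{15}{56}-\delta$.*

To prove this, follow the flow generated by $\nabla\log\Lambda_{\rm sp}$, with parameter $s$. By the definition (1.1),

$$
\frac d{ds}\log\frac X{M_{\rm Pl}}=\mathcal P[X]. \tag{4.5}
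$$

The flow preserves the slice, on which eq. (3.14) gives

$$
\frac{d\sigma}{ds}=-\frac3{4\sqrt7},\qquad\frac{d\rho}{ds}=f'(\rho)<0 . \tag{4.6}
$$

Start at $(\sigma_0,\rho=1)$ and stop at $\rho=\varepsilon$. Eq. (3.15) gives $f'=-\frac7{12}\rho+O(\rho^{5/2})$, so the flow time is

$$
s_\varepsilon=\int_\varepsilon^1\frac{d\rho}{|f'(\rho)|}=\frac{12}7\log\frac1\varepsilon+O(1). \tag{4.7}
$$

Integrating eq. (4.5) and using eq. (3.14) for $m$, we obtain

$$
\int_0^{s_\varepsilon}\mathcal P[X]\,ds=\frac{15}{56}\,s_\varepsilon+g(\varepsilon)-g(1)+\Big[\log\frac Xm\Big]_{s=0}^{s=s_\varepsilon}. \tag{4.8}
$$

We know that $|g(\varepsilon)-g(1)|\le\frac12$. Together with eq. (4.4), this gives

$$
\frac1{s_\varepsilon}\int_0^{s_\varepsilon}\mathcal P[X]\,ds\;\ge\;\frac{15}{56}-\frac{\frac12+\log(C/c)}{s_\varepsilon}. \tag{4.9}
$$

Choose $\varepsilon$ so that the last term is smaller than $\delta/2$ in magnitude. Then send $\sigma_0\to\infty$ at fixed $\varepsilon$. The segment has fixed length and stays at $\rho\ge\varepsilon$, so $\min H$ diverges uniformly along it. The corrections to $m$, to $\Lambda_{\rm sp}$ and to the flow therefore vanish uniformly, and change the average by less than $\delta/2$ for large $\sigma_0$. Some point on the segment has $\mathcal P[X]$ at least as large as the average, which proves the claim.

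For $X=\Lambda_{\rm BH}$, the upper bound in eq. (4.4) follows from $\Lambda_{\rm BH}\le T_{\rm GL}$. The lower bound is a weak form of the conjecture that $\Lambda_{\rm BH}$ approaches the tower scale. Hence this conjecture and eq. (2.3) cannot both be true. Quantitatively, inserting eq. (2.3) into eq. (4.8) would force

$$
\frac{\Lambda_{\rm BH}}m\lesssim\varepsilon^{3/14}\to0 \tag{4.10}
$$

along a sequence of weakly coupled vacua at infinite distance.

We have not derived the lower bound in eq. (4.4) from the black-hole solutions. Two further arguments indicate that giving it up would not rescue eq. (2.3). Neither is used in the proof above.

First, the free-energy estimate of [7] supports the lower bound. At $\rho\to0$ the profile near the O8-plane is $H=8y$. The scaling $y\to\lambda y$, $x\to\lambda^{3/2}x$ preserves this solution and multiplies the action by $\lambda^{25/2}$. A black hole localized there has Euclidean action proportional to $\beta^{25/3}$, where $\beta$ is the inverse temperature. The uniform one has action proportional to $A\beta^7$. The two cross at $\beta\sim A^{3/4}\sim1/m$.

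Second, consider the line $\rho=0$ itself, where the gauge group is $SO(32)\times SU(2)$. Its Weyl group fixes no tangent vector of $\mathbb H^{17}$, so the gradient of any differentiable invariant function points along $\sigma$. Assume that the rates in eq. (3.14) extend to this line, where a layer of relative width $1/L$ is strongly coupled. Then $\Lambda_{\rm BH}\le T_{\rm GL}$ alone forces

$$
\limsup_{\sigma\to\infty}\mathcal P[\Lambda_{\rm BH}]\ge\frac5{2\sqrt7}\cdot\frac3{4\sqrt7}=\frac{15}{56}.
$$

### 4.3 Lower dimensions

Compactify further on $T^{9-d}$, for $4\le d\le8$, with radii of order $R$ measured by $g_{\mu\nu}$. Keep $mR$ small and fixed as $L\to\infty$, and take generic brane positions so that all charged states are heavy. The torus is large in string units, and the interval still supplies the lightest tower. Eq. (4.2) holds with a different constant.

The one-loop KK contribution to the $R^4$ coupling has relative size $(mR)^{d-9}L^{-5}$, up to a logarithm in $d=8$. Eq. (3.2) therefore remains valid.

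The new moduli enter $m$ and $\Lambda_{\rm sp}$ only through the common factor $M_{{\rm Pl},9}/M_{{\rm Pl},d}$. Its logarithmic gradient is orthogonal to the nine-dimensional moduli, and has squared norm

$$
\frac{9-d}{7(d-2)}=\frac1{d-2}-\frac17 . \tag{4.11}
$$

Both $\mathcal P[m]$ and the squared slope shift by this amount, which proves eq. (1.2) in all these dimensions.

The argument of section 4.2 also carries over, with eq. (4.4) imposed near the slice. It uses a finite flow segment, which can be displaced slightly to generic brane positions. Along that segment $mR$ changes only by a bounded factor. In four dimensions the inner product thus comes arbitrarily close to $5/8$, to be compared with the proposed maximum $1/2$.

## 5 Conclusions

Type I′ string theory allows the species scale, the tower mass and the Gregory-Laflamme threshold to be controlled at the same time, at finite warping. The slope bound on the species scale holds for all brane positions, and reduces to the Cauchy-Schwarz inequality. The CRV relation holds only when the warping disappears. Otherwise the inner product is too large, by at least the amount by which the squared slope is too small.

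This strengthens the result of [8] in two ways. The violation for the mass gap is finite at infinite distance, and does not depend on axions or on massless loops. It also cannot be removed by replacing $m$ with any black-hole scale comparable to it.

Some questions remain. We have not computed the temperature of the first-order transition, so for that definition we establish that violating vacua exist without locating all of them. Our results do not fix the sign of the subleading correction in the unwarped models of [8]. They also leave room for a bound with a larger constant, as eq. (3.12) illustrates. Any universal version of eq. (2.3) compatible with $\Lambda_{\rm BH}\sim m$ must allow at least $\frac1{d-2}+\frac18$.

## A Integral relations for the warp profile

### A.1 The inner product of gradients

We prove eq. (3.4). Both sides are symmetric and bilinear, so it suffices to take $\tilde\Phi=\Phi$. Let $U(y)=\int_y^\ell w$ and $W=U(0)$. In the coordinates of eq. (2.6),

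$$
H=u-4\ell+8y-\sum_i(y-\ell+z_i)_+ .
$$

Integrating $E'=wH'$ gives $E(\ell)-E(0)=8W-\sum_iU(y_i)$. Eq. (3.3) then yields

$$
\partial_u\Phi=W,\qquad\partial_{z_i}\Phi=-U(y_i),\qquad\partial_\ell\Phi=E(\ell)-4W+\sum_iU(y_i)=E(0)+4W . \tag{A.1}
$$

By eq. (2.10),

$$
\langle d\Phi,d\Phi\rangle=2WE(0)+8W^2-\sum_iU(y_i)^2 . \tag{A.2}
$$

On the other hand, $w=-U'$ and $U(\ell)=0$. Integrating by parts, and using $H'=8-\sum_i\theta(y-y_i)$,

$$
2\int_0^\ell Ew\,dy=2WE(0)-\int_0^\ell H'\,(U^2)'\,dy=2WE(0)+8W^2-\sum_iU(y_i)^2 . \tag{A.3}
$$

The two expressions agree.

### A.2 The fourth moment of the wavefunction

We prove eq. (3.10). Let $\psi$ solve eq. (3.1) with $m\neq0$, and set $Q=\int H\psi^4$. Recall that $3\int\psi^2\psi'^2=m^2Q$. The equation of motion gives

$$
\Big(\frac{\psi\psi'^3}H\Big)'=\frac{\psi'^4}H-3m^2\psi^2\psi'^2-\frac{H'\psi\psi'^3}{H^2},\qquad\psi\psi'^3=-\frac{(\psi'^4)'}{4m^2H}. \tag{A.4}
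$$

Integrate the first identity and substitute the second. All boundary terms vanish because $\psi'=0$ at the endpoints, so

$$
\int\frac{\psi'^4}H\,dy-m^4Q=\frac1{4m^2}\int\psi'^4\Big(\frac{H''}{H^3}-\frac{3H'^2}{H^4}\Big)dy\le0 . \tag{A.5}
$$

Here $H''=-\sum_i\delta(y-y_i)$ is non-positive. The inequality is strict unless $H$ is constant, since $\psi'$ has only isolated zeros.

Finally, the function in eq. (3.5) satisfies $\int\mathcal E\,dy=2$. The Cauchy-Schwarz inequality and eq. (A.5) give

$$
4\le A\int\frac{\mathcal E^2}H\,dy=A\Big(Q+\frac23Q+\frac1{m^4}\int\frac{\psi'^4}H\,dy\Big)\le\frac83\,AQ . \tag{A.6}
$$

Hence $K=AQ\ge\frac32$, with equality only for constant $H$.
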